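\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\jn}{\langle n\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\textbf{Nonlinear instability of multi-site discrete solitons
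near the anti-continuum limit of the dNLS equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-site solitons of the discrete nonlinear Schr\"odinger (dNLS) equation
with alternating signs are spectrally stable at weak coupling. We prove that
they are nevertheless orbitally unstable if the limiting configuration has two
adjacent empty sites between excited ones. This holds for every odd power
nonlinearity, including the cubic one, and for all small couplings outside a
countable set. For simply connected solitons the same conclusion holds on an
infinite sequence of intervals of the coupling constant. No spectral hypothesis
is made, and the required Fermi golden rule is proved at every order. The
twisted two-site soliton with septic or higher nonlinearity is orbitally stable
between these intervals, so its stability changes infinitely many times as the
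coupling tends to zero.
\end{abstract}

\section{Introduction}

Light in an array of waveguides and a condensate in a deep optical lattice are
both described by the \emph{discrete nonlinear Schr\"odinger (dNLS) equation}
\cite{Kev}. Its localized standing waves are called \emph{discrete solitons},
and a basic problem is to decide which of them are stable.

The problem takes a definite form near the \emph{anti-continuum limit}, where
the coupling constant $\eps$ vanishes. By the theorem of MacKay \& Aubry
\cite{MA}, every finite set of sites with a choice of signs generates a branch
of solitons. Pelinovsky, Kevrekidis \& Frantzeskakis \cite{PKF} showed that the
branch is \emph{spectrally stable} exactly when the signs alternate.
Pelinovsky \& Sakovich \cite{PS} studied the resolvent near the continuous
spectrum, with the nonlinear dynamics as one motivation. They excluded internal
modes there for the one-site soliton and, for quintic and higher
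nonlinearities, for all simply connected solitons. Asymptotic stability of the
one-site soliton of the septic equation was proved by Maeda \& Yoneda \cite{MY},
after related work of Bambusi \cite{Bam}.

For several sites the spectrum does not settle the question. An alternating
$N$-site soliton is a saddle point of the energy at fixed mass, with $N-1$ pairs
of neutral eigenvalues of \emph{negative energy}. If a harmonic of such a mode
lies in the continuous spectrum, the radiation mechanism of Sigal \cite{Sig} and
Soffer \& Weinstein \cite{SW} should make the mode grow. Cuccagna \cite{Cuc}
developed this idea for excited states of the continuous equation; see also
\cite{CM16}. Maeda treated small excited states of the dNLS equation with a
potential, which are stable without resonance \cite{M17} and unstable with
resonance \cite{M21}. These instability theorems assume the \emph{Fermi golden
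rule}, that is, the non-vanishing of a radiation coefficient. Kevrekidis,
Pelinovsky \& Saxena \cite{KPS} observed the instability numerically for the
cubic two-site soliton when the second harmonic is resonant, and they raised the
question of higher harmonics. As far as we know, neither orbital stability nor
orbital instability has been proved for a spectrally stable multi-site soliton
of the translation-invariant equation.

There are two obstacles. The order of the resonant harmonic tends to infinity as
$\eps\to0$, so no finite computation can check the Fermi golden rule. Also,
linear waves on the lattice decay only like $t^{-1/3}$, which is too slow for
the usual dispersive treatment of a cubic nonlinearity.

In this paper we overcome both. Theorem \ref{thm:main} shows that resonance
implies orbital instability for all but countably many small $\eps$. Resonance is
automatic if the soliton has a hole of at least two sites. For a simply
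connected soliton it occurs on a sequence of intervals accumulating at $\eps=0$.
Theorem \ref{thm:stable} shows that the resonance condition is sharp for the
two-site soliton with septic or higher nonlinearity.

To prove the Fermi golden rule, we fix the order of the harmonic and continue
its radiation coefficient in $\eps$ \emph{through the edge of the continuous
spectrum} down to $\eps=0$. There it becomes a Taylor coefficient for a chain of
pendula, and this coefficient is positive by the Perron--Frobenius theorem.
Analyticity in a parameter was used for a low-order Fermi golden rule in
\cite{CM24}. To avoid dispersive decay, we construct one solution that leaves
the soliton at $t=-\infty$. We start from an approximation of high order, in the
manner of Grenier \cite{Gre}, and describe its radiation by geometric optics.

Section 2 describes the small eigenvalues and states the main result. Section 3
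treats the resolvent and the non-resonance conditions. Section 4 proves the
Fermi golden rule, and Section 5 constructs the unstable solution. Section 6 is
a case study of the two-site soliton. Appendix A contains a lemma on linear
differential equations.

\textbf{Notations.} We put $\jn=(1+n^2)^{1/2}$ and
$\|u\|_{l^2_s}=\|\jn^su\|_{l^2}$. A sequence is \emph{rapidly decreasing} if it
lies in every $l^2_s$. Mixed norms such as $L^2l^2_s$ have time as the outer
variable. We fix a smooth function $\chi$ equal to $1$ on $[-1,1]$ and supported
in $[-2,2]$, and we write $\sigma_3=\mathrm{diag}(1,-1)$.

\section{Discrete solitons and the main result}

For $p\in\N$ and $\eps>0$ we study
\begin{equation}\label{dnls}
i\dot u+\eps\Delta u+\cN(u)=0,\qquad
(\Delta u)_n=u_{n+1}-2u_n+u_{n-1},\quad \cN(u)_n=|u_n|^{2p}u_n .
\end{equation}
The flow is global in $l^2(\Z)$ and conserves
\[
\cM(u)=\sum_n|u_n|^2,\qquad
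\cK(u)=\sum_n\Big(\eps|u_{n+1}-u_n|^2+|u_n|^2-\frac{|u_n|^{2p+2}}{p+1}\Big).
\]
Fix a set $S=\{s_1<\dots<s_N\}$ with $N\ge2$ and $s_N=0$, and a sign at each of
its sites. The implicit function theorem gives the following result
\cite{MA,PKF}.

\begin{proposition}\label{prop:ex}
For small $\eps$, equation \eqref{dnls} has a solution $e^{it}\phi$ with $\phi$
real and analytic in $\eps$, such that at $\eps=0$ the sequence $\phi$ equals
the given signs on $S$ and vanishes elsewhere.
\end{proposition}

The coefficient of $\eps^j$ in $\phi_n$ vanishes for $j<\mathrm{dist}(n,S)$, so
$|\phi_n|\le C(C|\eps|)^{\mathrm{dist}(n,S)}$. By scaling, $\phi$ belongs to a
family of solitons with frequency $\omega$ near $1$, and
$\partial_\omega\cM(\phi)=N/p+O(\eps)$.

Let $d(u)=\inf_\theta\|u-e^{i\theta}\phi\|_{l^2}$. The soliton is
\emph{orbitally stable} if $\sup_{t\ge0}d(u(t))\to0$ as $d(u(0))\to0$. If the
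signs do not alternate, there is an unstable eigenvalue \cite{PKF}, and the
unstable manifold theorem gives orbital instability. \emph{From now on the signs
alternate.}

\begin{definition}
Let $m_i=s_{i+1}-s_i$ and $m=\max m_i$. The soliton is \emph{simply connected}
if $m=1$. The gaps with $m_i=m$ divide $S$ into $q\ge2$ \emph{blocks} of
$N_1,\dots,N_q$ sites. Let $\gamma$ be the largest eigenvalue of the symmetric
tridiagonal matrix $\mathsf A$ of size $q-1$ with
\[
\mathsf A_{jj}=N_j^{-1}+N_{j+1}^{-1},\qquad \mathsf A_{j,j+1}=N_{j+1}^{-1},
\]
and put $c=\sqrt{2p\gamma}$.
\end{definition}

Linearizing with $u=e^{it}(\phi+v)$ gives
$\dot v=Lv:=i(\eps\Delta v-v+\cN'(\phi)v)$. For $(a,b)=(v,\bar v)$ this reads
$i\partial_t(a,b)=\cL(a,b)$, where
\[
\cL=\sigma_3(1-\eps\Delta)+W,\qquad
W=\phi^{2p}\begin{bmatrix}-p-1&-p\\ p&p+1\end{bmatrix}.
\]
Real eigenvalues of $\cL$ are thus frequencies of oscillation. The continuous
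spectrum is the closure of $\pm\cB$, where $\cB=(1,1+4\eps)$. With
$L_-=1-\eps\Delta-\phi^{2p}$ and $L_+=L_--2p\phi^{2p}$, we have $\cK'(\phi)=0$ and
$\cK''(\phi)=2\,\mathrm{diag}(L_+,L_-)$ in the variables $(\Re v,\Im v)$. The next
lemma is the form of the results of \cite{PKF} that we need.

\begin{lemma}\label{lem:small}
For small $\eps>0$, the spectrum of $\cL$ near $0$ consists of a double zero
eigenvalue, associated with $i\phi$ and $\partial_\omega\phi$, and of $N-1$ pairs
of real semi-simple eigenvalues $\pm\Omega_l$. Each $\Omega_l^2>0$ is analytic at
$\eps=0$. One of these eigenvalues is simple and satisfies
\begin{equation}\label{Omega}
\Omega=c\,\eps^{m/2}(1+O(\eps)),
\end{equation}
and $\cK''(\phi)$ is negative on its real invariant plane. For the others,
$\Omega_l/\Omega$ tends to $\infty$ or to a number in $(0,1)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The squares of the small eigenvalues are the eigenvalues of $\mathcal T=L_+L_-$
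on its $N$-dimensional spectral subspace near $l^2(S)$. On this subspace
$\mathcal T=O(\eps)$, and $\mathcal T$ is symmetric for the form
$(w,w')_*=-\langle L_+^{-1}w,w'\rangle$. In the coordinates
$\vartheta_i=w_{s_i}/\phi_{s_i}$ we have $(w,w)_*=(1+O(\eps))|\vartheta|^2/(2p)$.
So the eigenvalues are real and semi-simple, and they are analytic by Rellich's
theorem.

Write $w=w^h+w^0$, where $L_-w^h=0$ off $S$ and $w^0=0$ on $S$. The form
$\langle L_-w^h,w^h\rangle$ is tridiagonal in $w|_S$, has off-diagonal entries
$-\eps^{m_i}(1+O(\eps))$, and annihilates $\phi|_S$. Since the signs alternate,
\[
D:=-\langle L_-w^h,w^h\rangle
=\sum_i\eps^{m_i}(1+O(\eps))(\vartheta_{i+1}-\vartheta_i)^2 .
\]
Moreover $\|w^0\|\lesssim\|L_-w\|\lesssim\|\mathcal Tw\|$, so
\[
(\mathcal Tw,w)_*=D-\langle L_-w^0,w^0\rangle=D+O\big((\mathcal Tw,\mathcal Tw)_*\big).
\]
Applied to eigenvectors, this shows that the eigenvalues are non-negative. It
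then gives $(\mathcal Tw,w)_*=(1+O(\eps))D$.

By the min-max principle, $q$ eigenvalues of $\eps^{-m}\mathcal T/(2p)$ converge
to those of $\sum(\Theta_{j+1}-\Theta_j)^2$ relative to $\sum N_j\Theta_j^2$, and
the others tend to $\infty$. The finite limits are $0$ and the eigenvalues of
$\mathsf A$, which are positive and simple. Finally, on the plane of $\Omega$,
$\Im v$ is a multiple of the eigenvector $w$ and $\Re v$ is a multiple of
$L_+^{-1}w$. Both terms of $\cK''(\phi)$ are negative there.
\end{proof}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Fix $p\in\N$ and a configuration of $N\ge2$ sites with alternating signs. If
$m=2$, assume that $2/c\notin\N$. There are $\eps_0>0$ and a countable set $Z$
with the following property. Let $\eps\in(0,\eps_0)\setminus Z$, suppose that
\begin{equation}\label{res}
1<k\Omega<1+4\eps
\end{equation}
for some integer $k$, and take the smallest such $k$. Then \eqref{dnls} has a
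solution $u\in C^1(\R,l^2)$ with
\begin{equation}\label{rate}
C^{-1}|t|^{-1/(2k-2)}\le d(u(t))\le C|t|^{-1/(2k-2)}\qquad\text{as }t\to-\infty .
\end{equation}
In particular, the soliton is orbitally unstable.
\end{theorem}

Condition \eqref{res} holds for some $k$ whenever $\Omega<4\eps$. Since
$\gamma\le4$, formula \eqref{Omega} gives the following consequences.

\begin{corollary}\label{cor}
Apart from countably many values of $\eps$, the soliton is orbitally unstable
\begin{itemize}
\item for all small $\eps$, if $m\ge3$;
\item for all small $\eps$, if $m=2$, $2/c\notin\N$ and $c<4$ (the last
inequality always holds for $p=1$);
\item on a sequence of intervals with left end points $\eps_k\sim(ck)^{-2}$ and
lengths $\sim8\eps_k^2$, $k\to\infty$, if $m=1$.
\end{itemize}
\end{corollary}

\begin{remark}
We do not know whether $Z$ can be taken empty. The condition $2/c\notin\N$ is
needed only if $\cL$ has eigenvalues embedded in $\cB$, which our proof allows.
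When \eqref{res} fails, we decide stability only in the case treated in
Section 6.
\end{remark}

Below, $\eps_0$ is decreased finitely many times, independently of $k$.

\section{The resolvent operator and non-resonance conditions}

For $\Im\tau>0$, let $\lambda(\tau)$ be the root of
$\eps(2-\lambda-\lambda^{-1})=\tau-1$ with $|\lambda|<1$, and extend it to real
$\tau$ by continuity. For $\tau<1$ it is positive and increasing. For $\tau\in\cB$,
\[
\lambda(\tau)=e^{i\xi(\tau)},\qquad \xi(\tau)\in(0,\pi),\qquad
\tau=1+e(\xi(\tau)),\qquad e(\xi):=2\eps(1-\cos\xi).
\]
We call a pair $(a,b)$ \emph{outgoing} at a real frequency $\tau$ if, on each
half-line and up to rapidly decreasing terms, it is a multiple of
$(e^{i\xi(\tau)|n|},0)$ for $\tau\in\cB$, a multiple of $(0,e^{-i\xi(-\tau)|n|})$
for $-\tau\in\cB$, and zero otherwise. Let $R(\tau)=(\cL-\tau)^{-1}$.

\subsection{Resolvent near the continuous spectrum}

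For $m=1$ and $p\ge2$, the next lemma is a variant of the main theorem of
\cite{PS}. The comparison with a Dirichlet Laplacian is borrowed from
\cite{Bam,MY}.

\begin{lemma}\label{lem:res}
The following statements hold for $\eps\in(0,\eps_0)$.
\begin{enumerate}
\item[(a)] The spectrum of $\cL$ is real. The eigenvalues not listed in Lemma
\ref{lem:small} form finitely many branches $\pm\nu$, where $\nu=1+\eps w_\nu(\eps)$
and $w_\nu$ is a convergent Puiseux series with $w_\nu(0)=2-2\cos(\pi j/m_i)$ for
some $i$ and $0<j<m_i$. There are none if $m=1$. Each has a projection onto its
eigenspace that commutes with $\cL$ and has a rapidly decreasing kernel.
\item[(b)] Let $\Pi$ be the sum of these projections and of the Riesz projection
of the small eigenvalues. Then $R(\tau)(1-\Pi):l^2_3\to l^2_{-3}$ is uniformly
bounded for $\Im\tau>0$. Away from the edges of $\pm\cB$, its boundary values map
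rapidly decreasing sequences to outgoing ones.
\item[(c)] Near $|\lambda|=1$, the resolvent extends meromorphically in
$(\lambda,\eps)$ as an operator from $e^{-\delta|n|}l^2$ to $e^{\delta|n|}l^2$,
for any small $\delta>0$. It is holomorphic near $\lambda=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:small}, perturbation from $\eps=0$, and the symmetry
$(a,b,\tau)\mapsto(\bar b,\bar a,-\bar\tau)$, it suffices to consider
$|\tau-1|\le1/2$. Split the unknowns in $\sigma_3(\cL-\tau)(a,b)=f$ into
$a|_{\Z\setminus S}$ and the rest. At $\eps=0$, the block acting on the rest is
$1+\tau$ off $S$, and it is a $2\times2$ matrix of determinant $-\tau^2$ at each
site of $S$. Hence this block is invertible for small $\eps$. The off-diagonal
blocks are $O(\eps)$ and exponentially localized.

In particular $\|b\|\lesssim\eps\|a\|+\|f\|$. Since
$|\Im\langle f,(a,b)\rangle|=|\Im\tau|\,\big|\|a\|^2-\|b\|^2\big|$, we obtain
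\begin{equation}\label{Rbound}
\|R(\tau)\|_{l^2\to l^2}\lesssim|\Im\tau|^{-1}.
\end{equation}

The Schur complement on $a|_{\Z\setminus S}$ is $\eps(-\Delta_D-w+\eps K)$. Here
$w=(\tau-1)/\eps$, $\Delta_D$ is the Dirichlet Laplacian on $\Z\setminus S$, and
$K$ is analytic in $(\tau,\eps)$ with $|K(n,n')|\le Ce^{-|n|-|n'|}$. On a
half-line, with sites numbered from $S$, the Green function of $-\Delta_D-w$ is
\[
\lambda^{|n-n'|+1}\big(1+\lambda^2+\dots+\lambda^{2\min(n,n')-2}\big).
\]
It is a polynomial in $\lambda$, bounded by $\min(n,n')$ for $|\lambda|\le1$. So
the two half-lines can be eliminated by a Neumann series. What remains is an
analytic matrix $-\Delta_D-w+O(\eps)$ on the empty sites between $s_1$ and $s_N$.

This proves (c). It also bounds $R(\tau):l^2_3\to l^2_{-3}$ away from the zeros of
the determinant of that matrix, in particular near the edges. By the Weierstrass
preparation theorem, the zeros are Puiseux series starting at the Dirichlet
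eigenvalues listed in (a). For small $\eps_0$, each branch is real for all
$\eps\in(0,\eps_0)$ or for none.

By \eqref{Rbound}, a real pole $\nu$ is simple. Let $R_0$ be the resolvent for
$W=0$. Away from the edges, $R_0:l^2_3\to l^2_{-3}$ is $C^1$ up to the real axis.
The identity $R=R_0-R_0(W-WRW)R_0$ then shows that $R(\tau)-\Pi_\nu/(\nu-\tau)$
is continuous at $\nu$ for some $\Pi_\nu$ of finite rank. By \eqref{Rbound},
$\Pi_\nu$ is the weak limit in $l^2$ of $(\nu-\tau)R(\tau)$ as $\tau\to\nu$
vertically. Thus it projects onto the eigenspace and commutes with $\cL$.
Eigenvectors in $l^2$ decay exponentially, and the transpose of $\Pi_\nu$ is
$\sigma_3\Pi_\nu\sigma_3$, so the kernel of $\Pi_\nu$ decreases rapidly.

Finally, $y=R(\tau+i0)(1-\Pi)f$ satisfies $y=R_0(\tau+i0)((1-\Pi)f-Wy)$ and is
therefore outgoing.
\end{proof}

\subsection{Non-resonance conditions}

Let $\Lambda$ be the set of numbers $\nu+j\Omega$, where $j\in\Z$ and $\nu$ is any
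eigenvalue of $\cL$. The nonlinearity mixes outgoing waves with these
frequencies.

\begin{definition}\label{def:phase}
A \emph{phase} is a pair
$(\xi,\tau)=\sum_i\mu_i(\xi(\tau_i),\tau_i)\in(\R/2\pi\Z)\times\R$ with
$\mu_i\in\Z$, $\sum\mu_i=1$ and $\tau_i\in\Lambda\cap\cB$. All $\tau_i$ must be
multiples of $\Omega$, except possibly one, whose coefficient is $\pm1$. The phase
is \emph{free} if $\tau\in\cB$ and $\xi=\xi(\tau)$.
\end{definition}

\begin{lemma}\label{lem:nonres}
If $m=2$, assume that $2/c\notin\N$. For all but countably many $\eps\in(0,\eps_0)$:
\begin{enumerate}
\item[(N1)] No eigenvalue other than $0,\pm\Omega$ lies in $\Omega\Z$, and
$\Lambda$ contains no edge of $\pm\cB$.
\item[(N2)] Every phase with $\tau=1+e(\xi)$ is free.
\item[(N3)] If $\sum_{j\Omega\in\cB}\mu_j\xi(j\Omega)\in2\pi\Z$ for integers
$\mu_j$ with $\sum\mu_j=0$, then all $\mu_j$ vanish.
\end{enumerate}
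\end{lemma}

\begin{proof}
There are countably many analytic relations to avoid, so it suffices to show
that none of them holds on an interval. For the first part of (N1) this follows
from Lemmas \ref{lem:small} and \ref{lem:res}(a).

Consider a branch $\tau(\eps)=\nu+j\Omega$ and put $w=(\tau-1)/\eps$. We call it
\emph{inner} if $\nu$ is near $+1$, and \emph{outer} otherwise. Note that
$\eps\nu'\to0$ and $\eps\Omega'/\Omega\to m/2$. An outer branch has $j\Omega\ge1/2$
wherever $\tau\ge1$, and hence $\eps\tau'\ge1/8$ there. Therefore, uniformly in $j$,
\begin{equation}\label{trans}
w'(\eps)>0\quad\text{whenever an outer branch has }0\le w\le4 .
\end{equation}
An inner branch has $w=w_\nu+j\Omega/\eps$. If $m=2$, then $w=2+jc+(1+|j|)o(1)$,
which never equals $0$ or $4$. If $m\ge3$, then
$\eps w'=o(1)+(m/2-1+o(1))j\Omega/\eps$, which is negative where $w=0$ and positive
where $w=4$.

This completes the proof of (N1). It also describes a branch in $\cB$ as $\eps$
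decreases to $0$. An inner branch stays in $\cB$, and $\lambda\to e^{i\xi_0}$ with
$\xi_0\in(0,\pi)$. An outer branch leaves $\cB$ once, through the edge $1$, and
$\lambda/\eps$ has a positive limit.

By (N1), a failure of (N2) means $\xi=-\xi(\tau)$, that is,
\[
\lambda(\tau)\prod_i\lambda(\tau_i)^{\mu_i}=1 .
\]
Suppose that this holds on an interval. Continue it towards $\eps=0$, passing each
edge crossing through $\Im\eps>0$. By \eqref{trans} this preserves the branch of
every $\lambda$, so the identity holds for all small $\eps$. The exponents add up
to $2$. At most two factors are inner, namely $\lambda(\tau)$ and the exceptional
factor in Definition \ref{def:phase}. Thus the left side tends to $0$, unless both
are inner with exponent $1$. In that case the other factors are
$\lambda(j\Omega)\sim\eps$ with total exponent $0$, and the left side tends to
$e^{i(\xi_0+\xi_0')}\neq1$. Both cases are contradictory.

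In the same way, a failure of (N3) on an interval gives
$\sum\mu_j\log\lambda(j\Omega)=0$ for all small $\eps$. For $|\tau|<1/2$ we have
$\log(\lambda(\tau)/\lambda(0))=\sum_{l\ge1}c_l(\eps)\tau^l$, analytically in
$\eps$, with $c_l(0)=1/l$. If $\mu\ne0$, there is a first $l\ge1$ with
$\sum\mu_jj^l\ne0$. Dividing by $\Omega^l$ and letting $\eps\to0$ gives a
contradiction.
\end{proof}

\section{The Fermi golden rule}

Substitute $u=e^{it}U(z)$ and $\bar u=e^{-it}V(z)$, with $\dot z=-i\Omega z$, into
\eqref{dnls} and its conjugate, and regard $U$ and $V$ as independent. With
$\partial=z\partial_z$ we obtain
\begin{equation}\label{UV}
(1-\Omega\partial-\eps\Delta)U=U^{p+1}V^p,\qquad
(1+\Omega\partial-\eps\Delta)V=V^{p+1}U^p .
\end{equation}
Expand $(U,V)=(\phi,\phi)+\sum_{j\ge1}(a_j,b_j)z^j$, where $(a_1,b_1)$ is a real
eigenvector for $\Omega$, analytic in $\eps\in(0,\eps_0)$. For $j\ge2$ we get
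$(\cL-j\Omega)(a_j,b_j)=f_j$, where $f_j$ is determined by the earlier
coefficients.

Fix $k\ge2$. By \eqref{Omega} and \eqref{trans}, the set
\[
I_k=\{\eps\in(0,\eps_0):\ (k-1)\Omega<1,\ k\Omega<1+4\eps\}
\]
is an interval with left end point $0$. On it we define
$(a_j,b_j)=R(j\Omega+i0)f_j$ for $2\le j\le k$, away from the poles. If
$k\Omega>1$, then
\begin{equation}\label{Tk}
a_k(n)=T_k(\eps)e^{i\xi(k\Omega)n}+o(1)\qquad\text{as }n\to+\infty .
\end{equation}

\begin{theorem}\label{thm:fgr}
For every alternating configuration and every $k\ge2$, the coefficient $T_k$ is
defined and nonzero outside a discrete subset of $\{\eps\in I_k:\ k\Omega>1\}$.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Continuation through the edge}

Let $g_n$ be the coefficient of $z^k$ in $U_n^{p+1}V_n^p$, and put
$\lambda=\lambda(k\Omega)$. Multiply $(1-k\Omega-\eps\Delta)a_k=g$ by
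$d_n=(\lambda^{-n}-\lambda^n)/(\lambda^{-1}-\lambda)$ and sum over $n\ge1$. For
$k\Omega\in\cB$ this gives
\begin{equation}\label{Tformula}
T_k=a_k(0)+\eps^{-1}\sum_{n\ge1}d_ng_n .
\end{equation}
We take \eqref{Tformula} as the definition of $T_k$ when $k\Omega<1$.

For $j<k$ we have $j\Omega<1$ on $I_k$, and for $j\geq2$ the number $j\Omega$ is
not identically an eigenvalue. By induction and the identity $R=R_0-R_0WR$, the
coefficients $(a_j,b_j)$ with $j<k$ are meromorphic in $\eps$. This holds locally
in the norm $\sup_n\lambda_*^{-|n|}|\cdot|$, for any $\lambda_*$ with
$\lambda((k-1)\Omega)<\lambda_*<1$.

Each term of $g$ contains one of these coefficients, or is $\phi^{2p}$ times $a_k$
or $b_k$. Now $|d_n|\le n|\lambda|^{1-n}$ for $|\lambda|\le1$, while
\[
|\lambda|>\lambda((k-1)\Omega)>\eps/2,\qquad |\phi_n|^{2p}\lesssim(C\eps)^{2n}.
\]
Hence \eqref{Tformula} converges and is meromorphic on each side of the point
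where $k\Omega=1$.

Near that point, \eqref{trans} shows that the equation
$2-\lambda-\lambda^{-1}=(k\Omega-1)/\eps$ defines $\eps$ as an analytic function of
$\lambda$ near $\lambda=1$. By Lemma \ref{lem:res}(c), $T_k$ is meromorphic in
$\lambda$ there. The two sides correspond to real $\lambda<1$ and to
$\lambda=e^{i\xi}$, so they are continuations of each other. It therefore suffices
to show that $T_k\ne0$ along some sequence $\eps\to0$.

\subsection{The anti-continuum limit}

We work in the finite-dimensional algebra $\mathbb A=\R[z]/(z^{k+1})$, and
constants may depend on $k$. On $S$ write
\[
U_{s_i}=\pm\rho_ie^{\vartheta_i},\qquad V_{s_i}=\pm\rho_ie^{-\vartheta_i},\qquad
\vartheta_i\in z\mathbb A,\quad\rho_i\in\rho_i^0+z\mathbb A,
\]
with the sign of $\phi_{s_i}$ and with $\rho_i^0=|\phi_{s_i}|$. Rescaling $z$
multiplies $T_k$ by a nonzero number, so we may assume that
$\|\vartheta\|+\|\rho-\rho^0\|=1$. Put
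\[
x_i=\vartheta_{i+1}-\vartheta_i,\qquad \Xi=\sum_i\eps^{m_i}\|x_i\| .
\]

\emph{The empty sites.} Regard $\eps$ and $\Omega$ as independent small
parameters. The implicit function theorem solves \eqref{UV} on each component of
$\Z\setminus S$, analytically in these parameters and in the values at the
adjacent sites of $S$. This solution is ours, since each order in $z$ is uniquely
determined. Its coefficient of $\eps^j$ at a site $n$ involves only the boundary
values within distance $j$ of $n$, and it vanishes if there are none.

Consider the quantities $\eps(V\Delta U+U\Delta V)_{s_l}$ and the sums of $U_nV_n$
over empty sites. They are divisible by $\eps$, so setting $\Omega=0$ changes them
by $O(\eps\Omega)$. For $\Omega=0$, system \eqref{UV} is invariant under
$(U,V)\mapsto(e^\vartheta U,e^{-\vartheta}V)$, $\vartheta\in\mathbb A$. These
quantities then depend on $\vartheta$ only through the $x_i$. By the locality just
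noted, $x_i$ first enters at order $\eps^{m_i}$. Hence they differ from their
values at $z=0$ by
\begin{equation}\label{err}
O(\Xi+\eps\Omega+\eps\|\rho-\rho^0\|).
\end{equation}

\emph{The excited sites.} Multiply the equations \eqref{UV} by $V$ and $U$
respectively. Their sum at $s_i$ and their difference at any $n$ give
\[
\rho_i^{2p}=1-\Omega\partial\vartheta_i-\frac{\eps(V\Delta U+U\Delta V)_{s_i}}{2\rho_i^2},
\qquad \Omega\partial(U_nV_n)+\cJ_n-\cJ_{n-1}=0,
\]
where $\cJ_n=\eps(V_nU_{n+1}-U_nV_{n+1})$. The first equation and \eqref{err} yield
\[
\rho_i^2-(\rho_i^0)^2=-p^{-1}\Omega\partial\vartheta_i+O(\Xi+\eps\Omega+\Omega^2).
\]
In particular $\|\vartheta\|\to1$. Summing the second equation over
$n\le n_i:=\lfloor(s_i+s_{i+1})/2\rfloor$ gives
\begin{equation}\label{J1}
\cJ_{n_i}=p^{-1}\Omega^2\partial^2\sum_{l\le i}\vartheta_l
+O\big(\Omega(\Xi+\eps\Omega+\Omega^2)\big).
\end{equation}
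Summing over all $n$ gives the same formula for $i=N$, with left side $0$.

The distances from $n_i$ and $n_i+1$ to $S$ add up to $m_i-1$, so $\cJ_{n_i}$ is
divisible by $\eps^{m_i}$. The quotient vanishes when $\Omega=0$ and $x_i=0$. At
$\eps=\Omega=0$ it equals
$V_{s_i}U_{s_{i+1}}-U_{s_i}V_{s_{i+1}}=-2\rho_i\rho_{i+1}\sinh x_i$. Thus
\begin{equation}\label{J2}
\cJ_{n_i}=-\eps^{m_i}\big(2\sinh x_i+O(\eps\|x_i\|+\Omega)\big).
\end{equation}
On bounded subsets of $z\mathbb A$, the norms of $x$ and $\sinh x$ are comparable.
Comparing \eqref{J1} and \eqref{J2} therefore gives $\Xi\lesssim\Omega^2+\eps\Omega$.
Hence the error in \eqref{J1} is $o(\eps^m)$.

\emph{The limit.} Pass to a subsequence along which $\vartheta$ converges. By
\eqref{Omega}, \eqref{J1} and \eqref{J2}, $x_i\to0$ when $m_i<m$. So the limit takes
a single value $\Theta_j$ on the $j$-th block, $\Theta\ne0$, and
\[
\sinh(\Theta_{j+1}-\Theta_j)=-\gamma\,\partial^2\sum_{l\le j}N_l\Theta_l,\qquad
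\sum_{l\le q}N_l\Theta_l=0 .
\]
For $y_j=(-1)^{q-1-j}(\Theta_{j+1}-\Theta_j)$, these equations imply
\begin{equation}\label{rotor}
\gamma\,\partial^2y=\mathsf A\sinh y,\qquad
\gamma N_q\,\partial^2\Theta_q=\sinh y_{q-1}.
\end{equation}
Write $y=\sum y^{(l)}z^l$. Then $\mathsf Ay^{(1)}=\gamma y^{(1)}$, and for $l\ge2$
\[
y^{(l)}=(\gamma l^2-\mathsf A)^{-1}\mathsf A\,(\sinh y-y)^{(l)} .
\]
Since $\Theta\neq0$, we have $y^{(1)}\ne0$. By the Perron--Frobenius theorem, all
its entries are positive after a possible change $z\mapsto-z$. The matrix
$(\gamma l^2-\mathsf A)^{-1}$ has non-negative entries by its Neumann series, so
all $y^{(l)}$ are non-negative.

By \eqref{rotor}, $\Theta_q$ has non-negative coefficients, and its first one is
positive. Hence the coefficient of $z^k$ in $e^{\Theta_q}$ is positive. This
coefficient is the limit of $|a_k(0)|$. Finally, $g_n=O((C\eps)^{3n})$ and
$d_n=O((C/\eps)^{n-1})$ for $n\ge1$, so the last term of \eqref{Tformula} is
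$O(\eps^2)$. Thus $T_k\ne0$ along the subsequence, and Theorem \ref{thm:fgr} is
proved. \qed

\section{Construction of the unstable solution}

We now prove Theorem \ref{thm:main}. Let $Z$ be the union of the exceptional sets
of Lemma \ref{lem:nonres} and Theorem \ref{thm:fgr}. Fix $\eps$ and $k$ as in the
theorem. Then $(k-1)\Omega<1$ and $T_k\ne0$, and we may assume $k\ge3$. All
constants may now depend on $\eps$. Put
\[
F(u)=\dot u-i\eps\Delta u-i\cN(u),\qquad \alpha=\frac1{2k-2},
\qquad\text{so that}\quad k\alpha=\tfrac12+\alpha .
\]

\subsection{The formal solution}

Let $E$ be the range of $\Pi$, viewed as a real space of sequences $v$. Write
$E=\R i\phi\oplus E'$. A point $\zeta\in E'$ has coordinates $(\kappa,z,y)$, where
$\kappa$ multiplies $\partial_\omega\phi$, $z\in\C$ corresponds to
$za_1+\bar zb_1$, and $y$ collects the other eigenspaces.

Let $L_0$ be the semi-simple part of $L|_E$. The group $e^{sL_0}$ is bounded, and
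$L-L_0$ only sends $\partial_\omega\phi$ to $i\phi$. In complex coordinates that
diagonalize $L_0$, the group multiplies each monomial by some $e^{-i\tau s}$. We
call $\tau$ the frequency of the monomial.

\begin{lemma}\label{lem:formal}
There are formal series $U=\phi+\zeta+\cdots$, $X=L_0\zeta+\cdots$ and
$\omega=1+\kappa+\cdots$, affine in $y$, such that
\begin{equation}\label{inv}
U'(\zeta)X(\zeta)+i\omega(\zeta)U=i\eps\Delta U+i\cN(U)
\end{equation}
up to terms at least quadratic in $y$. They have the following properties.
\begin{enumerate}
\item[(a)] $X$ is equivariant and $\omega$ is invariant under $e^{sL_0}$, and $X$
is tangent to $\{y=0\}$.
\item[(b)] The coefficient in $U$ of a monomial of degree $j$ and frequency $\tau$
is, on each half-line, a rapidly decreasing sequence plus finitely many terms
$P(n)e^{i\xi|n|}$. Here $(\xi,\tau)$ is a phase and $P$ is a polynomial of degree
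less than $j$.
\item[(c)] For monomials without $y$, these phases involve only multiples of
$\Omega$. They are absent if the degree in $(z,\bar z)$ is less than $k$, and free
if it is less than $3k$. The coefficient of $z^k$ is $a_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the degree. Take a monomial of degree $j\ge2$ and frequency
$\tau\in\Lambda$. Its coefficients $(a,b)$ in $(U,\bar U)$, $X_*$ in $X$, and
$\omega_*$ in $\omega$ must satisfy
\[
(\cL-\tau)(a,b)=f+iX_*-\omega_*(\phi,-\phi),
\]
where $f$ is known. The first component of $f$ has the form in (b), with
polynomials of degree at most $j-2$. The second is the conjugate of such a
sequence with frequency $-\tau$.

Remove the non-decaying terms of $f$ on each half-line by undetermined
coefficients for the operator with $W=0$. By (N1) and (N2), this raises the degree
of a polynomial only for a free phase, and then by one. The remainder is rapidly
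decreasing.

If $\tau$ is an eigenvalue, choose $X_*$ and $\omega_*$ to cancel the projection
of the remainder onto its generalized eigenspace. Otherwise take them to be zero.
Then solve by Lemma \ref{lem:res}(b) on the range of $1-\Pi$, and by linear algebra
on the range of $\Pi$. Conjugate monomials receive conjugate solutions.

This gives (b) and the symmetries in (a). The tangency follows from (N1). For (c),
note that a monomial of degree less than $k$ in $(z,\bar z)$ has $|\tau|<1$. Also, a
term of $\cN(U)$ is rapidly decreasing unless all its $2p+1\ge3$ factors are
non-decaying. Finally, the pure powers of $z$ satisfy \eqref{UV}.
\end{proof}

\begin{lemma}\label{lem:flux}
On $\{y=0\}$, with $I=|z|^2$, the system $\dot\zeta=X(\zeta)$ gives
$\dot I=I^k\Gamma(\kappa,I)$ and $\dot\kappa=I^k\Gamma_1(\kappa,I)$, where $\Gamma$
and $\Gamma_1$ are formal series and $\Gamma(0,0)>0$.
\end{lemma}

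\begin{proof}
Restrict the sums $\cM(U)$ and $\cK(U)$ to the sites and bonds in $[-n_0,n_0]$,
and average over $\arg z$. Let $G_{n_0}(\kappa,I)$ be the resulting pair of
series. By \eqref{inv},
\[
G_{n_0}'(\kappa,I)\,(\dot\kappa,\dot I)=\text{averaged boundary terms}.
\]
With $\dot U=U'X+i(\omega-1)U$, the boundary terms at the right end are
\[
-2\eps\Im(\bar U_{n_0}U_{n_0+1})\qquad\text{and}\qquad
2\eps\Re\big(\overline{\dot U_{n_0}}\,(U_{n_0+1}-U_{n_0})\big).
\]
Those at the left end are their mirror images. By Lemma \ref{lem:formal}(c), their
coefficients of $\kappa^lI^j$ with $j<k$ decrease rapidly in $n_0$. For $\cK$, the
coefficient of $I^k$ tends to
\[
-2\eps k\Omega\,\sin\xi(k\Omega)\,\big(|T_k|^2+|T_k^-|^2\big)<0,
\]
where $T_k^-$ is the analogue of \eqref{Tk} at $-\infty$.

Each coefficient of $G_{n_0}$ grows at most polynomially in $n_0$. The matrix
$G_{n_0}'(0)$ tends to a triangular matrix with $\partial_\kappa\cM>0$,
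$\partial_\kappa\cK=0$ and, by Lemma \ref{lem:small}, $\partial_I\cK<0$. Inverting
$G'_{n_0}$ and letting $n_0\to\infty$ proves the lemma.
\end{proof}

Solve $d\kappa/dI=\Gamma_1/\Gamma$ formally with $\kappa(0)=0$, and put
$z=re^{-i\psi}$. The equations $\dot\zeta=X$ and $\dot\theta=\omega$ become
\begin{equation}\label{slow}
\dot r=\beta(r)=\tfrac12\Gamma(0,0)r^{2k-1}+\cdots,\qquad
\dot\psi=\Omega+O(r^2),\qquad\dot\theta=1+O(r^2).
\end{equation}
By Borel's lemma, we replace $\kappa$ and the three right sides by smooth
functions of $r$ with the same Taylor series. Fix a solution of \eqref{slow} with
$r>0$ and $r\to0$ as $t\to-\infty$. Then $r\asymp|t|^{-\alpha}$ and
$|\partial_t^jr|\lesssim|t|^{-\alpha-j}$. Let $U_J$ be the Taylor polynomial of $U$
of degree $J\ge3k$, and put
\[
\zeta_0(t)=(\kappa,re^{-i\psi},0),\qquad v=e^{i\theta}U_J(\zeta_0).
\]
By Lemma \ref{lem:formal}(b), $F(v)=O((r\jn)^{J+1})$ where $r\jn\le1$.

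\subsection{Matching with the far field}

We work on $t\le-t_0$ with $t_0$ large. Put $\ell(t)=|t|^\sigma$ and
$\chi_\ell=\chi(n/\ell(t))$. Exponents $C$ in $\ell^C$ will depend only on $k$, and
$\sigma>0$ is fixed so small that all these powers are at most $|t|^{\alpha/2}$.
Given $M>0$, we call a term \emph{negligible} if its $l^2$ norm is $O(|t|^{-M-2})$.
For large $J$, the term $\chi_\ell F(v)$ is negligible.

\begin{definition}
A \emph{packet of order $b$} with phase $(\xi,\tau)$ is a function
$e^{i\xi n+i(1-\tau)t}g(t,n)$ that vanishes for $n\le\delta\ell(t)$, for some
$\delta>0$, and satisfies
\begin{equation}\label{packet}
\|\partial_t^j\nabla^lg(t)\|_{l^2}\le C_{jl}|t|^{-b-\sigma(j+l)},\qquad j,l\ge0 .
\end{equation}
Here $\nabla$ is the forward difference. Reflections in $n$ of such functions are
also called packets. We define \emph{$l^\infty$-packets} by using the $l^\infty$
norm in \eqref{packet}.
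\end{definition}

\begin{lemma}\label{lem:packet}
Let $f$ be a packet of order $b$, with $b>1$ if its phase is free. There is a packet
$w$ with the same phase such that $(\partial_t-i\eps\Delta)w-f$ is negligible. Its
order is $b-1$ if the phase is free, and $b$ otherwise. The map $f\mapsto w$ is
linear and bounded in the seminorms \eqref{packet}, uniformly in $t_0$.
\end{lemma}

\begin{proof}
On amplitudes, the operator acts as $i(1+e(\xi)-\tau)+\partial_t$ plus a bounded
constant-coefficient multiple of $\nabla$. If the phase is not free, the constant is
nonzero by (N2), and a finite Neumann series gives $w$.

If the phase is free, put $w^0=\int_{-\infty}^te^{i(t-s)\eps\Delta}f(s)\,ds$. This
operation commutes with $\partial_t$ and $\nabla$ on amplitudes, so $w^0$ satisfies
\eqref{packet} with $b-1$.

Let $\mathsf P$ be a smooth Fourier multiplier supported in $(0,\pi)$ and equal to
$1$ near $\xi$. By \eqref{packet}, $(1-\mathsf P)f$ decays faster than any power of
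$|t|$. Since $e'>0$ on $(0,\pi)$, the kernel of $e^{is\eps\Delta}\mathsf P$ decays
faster than any power of $s+|n-n'|$ for $s\ge0$ and $n\le n'$. For $s\le t$, the
function $f(s)$ is supported in $n\ge\delta\ell(t)$. So the $l^2$ norm of $w^0(t)$ on
$n\le\frac34\delta\ell(t)$ decays faster than any power of $|t|$. Take
$w=(1-\chi(4n/(\delta\ell)))w^0$ for $n>0$ and $w=0$ for $n\le0$.
\end{proof}

\begin{lemma}\label{lem:app}
For every $M$ and all large $J$, there is $u_a$ such that $F(u_a)$ is negligible and
\begin{equation}\label{ua}
|u_a-e^{i\theta}(\phi+\zeta_0)|\lesssim r^2\jn^{-6}+|t|^{-(1+\alpha)/2},\qquad
\|u_a-e^{i\theta}\phi\|_{l^2}\lesssim r .
\end{equation}
Moreover, $u_a-\chi_\ell v$ is a finite sum of $l^\infty$-packets of order
$(1+\alpha)/2$, whose phases involve only multiples of $\Omega$.
\end{lemma}

\begin{proof}
We describe the half-line $n>0$; the other one is treated in the same way. For
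$j\Omega\in\cB$ put $\xi_j=\xi(j\Omega)$, and let
\[
v_j=e^{i(\theta-j\psi+\xi_jn)}P_j(n,r)
\]
be the part of $v$ with phase $(\xi_j,j\Omega)$. By Lemma \ref{lem:formal}(c),
$P_j=O((r\jn)^k)$, and the other non-decaying terms of $v$ are $O((r\jn)^{3k})$.
Also, $v_j$ solves the linear equation $\dot v_j=i\eps\Delta v_j$ up to terms of order
$r^{3k}$.

\emph{Geometric optics.} For $x\ge0$, solve
\[
\partial_t\Psi_j+e(\partial_x\Psi_j)=0,\qquad\Psi_j(t,0)=\theta-j\psi,
\]
with $\partial_x\Psi_j$ near $\xi_j$. The ray leaving $x=0$ at time $s$ is straight.
Its speed is $e'(\xi_j)+O(|s|^{-2\alpha})>0$, and the $s$-derivative of this speed is
$O(|s|^{-1-2\alpha})$. Since $t-s\le|s|$, the rays do not cross and they cover the
region. On each ray, $\varrho:=|t|+x$ is comparable to $|s|$.

Say that a function has \emph{size} $\varrho^{-b}$ if its derivatives of each order
$l\geq0$ are $O(\varrho^{-b-l})$. Implicit differentiation shows that the gradient of
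$\Psi_j-\xi_jx-(1-j\Omega)t$ has size $\varrho^{-2\alpha}$.

Put $w=\sum_jA_je^{i\Psi_j}$. By (N3), the terms of $\cN(w)$ with a free phase are
exactly $Q_jA_je^{i\Psi_j}$, where $Q_j$ is a real homogeneous polynomial of degree
$p$ in the $|A_l|^2$. We impose
\[
\partial_tA_j+e'(\partial_x\Psi_j)\partial_xA_j
+\tfrac12e''(\partial_x\Psi_j)(\partial_x^2\Psi_j)A_j=iQ_jA_j,\qquad
A_j(t,0)=P_j(0,r).
\]
The solution with zero right side has size $\varrho^{-1/2-\alpha}$. It already
determines $|A_j|$, and hence $Q_j$. Then $A_j$ is obtained by multiplying this solution
by $e^{i\int Q_j}$. The integral is taken along the ray and has size
$\varrho^{-2\alpha}$.

Now expand the shifts in $\Delta$ by Taylor's formula. The terms of $F(w)$ with a free
phase are $O(\varrho^{-5/2-\alpha})$, and the others are $O(\varrho^{-3/2-3\alpha})$.
Thus $(1-\chi_\ell)F(w)$ is a sum of free packets of order $2+\alpha$ and non-free
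packets of order $1+3\alpha$.

\emph{Matching.} By the equations for $\Psi_j$ and $A_j$, all $x$-derivatives of
$\partial_x\Psi_j$ and $A_j$ at $x=0$ are smooth functions of $r$. Taylor's formula in
$x$ and $r$ gives, for $0\le n\le3\ell$,
\[
A_je^{i\Psi_j}=e^{i(\theta-j\psi+\xi_jn)}\big(\tilde P_j(n,r)+O(r^{3k}\ell^C)\big),
\]
with $\tilde P_j$ a polynomial. Below order $r^{3k}$, the functions $P_j$ and
$\tilde P_j$ agree at $n=0$ and give solutions of the same linear equation.

Suppose that they differ below this order, and let $P(n)$ be the first nonzero
coefficient of their difference. Then $(j\Omega-1+\eps\Delta)(Pe^{i\xi_jn})=0$. As
$e'(\xi_j)\ne0$, the polynomial $P$ is constant, which contradicts $P(0)=0$. Hence
$A_je^{i\Psi_j}-v_j=O(r^{3k}\ell^C)$ for $n\le3\ell$.

Cut off to $n\asymp\ell$, this difference satisfies \eqref{packet} for some order.
Interpolation of derivatives with the bound just proved shows that it is a packet of
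order $3/2+2\alpha$. So are the non-free terms of $v$, cut off in the same way.
Therefore $u_0=\chi_\ell v+(1-\chi_\ell)w$ satisfies
\[
F(u_0)=\chi_\ell F(v)+(1-\chi_\ell)F(w)
+\big(\text{packets of order }\tfrac32+2\alpha\big)+\text{negligible terms}.
\]

\emph{Iteration.} By Lemma \ref{lem:packet}, the packets in $F(u_0)$ are cancelled
by adding packets of order $1/2+2\alpha$. On the support of a packet, $u_0$ is a sum
of $l^\infty$-packets of order $(1+\alpha)/2$, up to terms that decay faster than any
power of $|t|$. So a correction of order $b\ge1/2+2\alpha$ changes $\cN$ by packets of
order $b+1+\alpha$, and the next correction has order $b+\alpha$. After finitely many
steps the error is negligible. The bounds \eqref{ua} follow from those on $v$, $A_j$
and the corrections.
\end{proof}

\subsection{Perturbation arguments for the full equation}

Let $H$ be the direct sum of the Dirichlet operator $-\eps\Delta$ on
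$\Z\setminus\{0\}$ and the number $-i$ at the site $0$. A solution of
$\dot w+iHw=f_1+f_2$ on any interval $[t_1,t_2]$ satisfies
\begin{equation}\label{smooth}
\|w\|_{L^\infty l^2\cap L^6l^\infty\cap L^2l^2_{-3}}
\lesssim\|w(t_1)\|_{l^2}+\|f_1\|_{L^1l^2}+\|f_2\|_{L^2l^2_3}.
\end{equation}
These are the Strichartz estimates of \cite{SK} and the smoothing estimates of
\cite[Proposition 2.1]{MY}; at the damped site $0$ they are immediate. We denote the
forward Duhamel operator by $G$, and we put $G_\theta g=e^{-i\theta}G(e^{i\theta}g)$.
We write $G_t$ when $\theta(t)=t$.

On a half-line, the kernel of $e^{-isH}$ is
$\frac2\pi\int_0^\pi e^{-ise(\xi)}\sin n\xi\,\sin n'\xi\,d\xi$. One integration by
parts and van der Corput's lemma bound it by $C(nn')^2\langle s\rangle^{-3/2}$. Since
$\int\langle s\rangle^{-3/2}\min(1,\delta|s|)\,ds\lesssim\delta^{1/2}$, we obtain
\begin{equation}\label{freeze}
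\|G_\theta-G_t\|_{L^2l^2_3\to L^2l^2_{-3}}\lesssim\sup|\dot\theta-1|^{1/2}.
\end{equation}
By Lemma \ref{lem:res}(b) and the Paley--Wiener theorem, the forward solution of
$\dot y-Ly=(1-\Pi)g$ satisfies
\begin{equation}\label{PW}
\|y\|_{L^2l^2_{-3}}\lesssim\|g\|_{L^2l^2_3}
\end{equation}
on every interval $(-\infty,t]$. Finally, the operator $\cV=L+i(1+H)$ maps $l^2_{-3}$
to $l^2_3$.

Let $Y_M$ be the Banach space of sums $f=f_1+f_2$ on $(-\infty,-t_0]$, with norm
\[
\inf_{f=f_1+f_2}\ \sup_{t\le-t_0}|t|^M
\big(\|f_1\|_{L^1((-\infty,t],l^2)}+\|f_2\|_{L^2((-\infty,t],l^2_3)}\big).
\]
The operators above are causal, so their estimates remain true with the weight $|t|^M$
inserted in this way. Let $\cP=F'(u_a)$.

\begin{lemma}\label{lem:inverse}
There is $C_0$, independent of $M$ and $J$, with the following property. If $M$, then
$J$, and then $t_0$ are large enough, $\cP$ has a linear right inverse $\mathcal Q$ on
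$Y_M$ such that $\|\mathcal Qf(t)\|_{l^2}\le C|t|^{C_0-M}\|f\|_{Y_M}$, with $C$
independent of $t_0$.
\end{lemma}

\begin{proof}
By a Neumann series, it suffices to solve $\cP w=f$ linearly, with the stated bound, up
to an error of norm $o(1)\|f\|_{Y_M}$ as $t_0\to\infty$. We call such errors
\emph{small} and take $\|f\|_{Y_M}=1$. By \eqref{ua},
\[
\cP=\partial_t+iH-e^{i\theta}\cV e^{-i\theta}+\mathcal R,\qquad
|\mathcal R|\lesssim r\jn^{-6}+|t|^{-1-\alpha}.
\]
So $\mathcal Rw$ is small whenever $w$ is bounded in the weighted space
$L^\infty l^2\cap L^2l^2_{-3}$.

\emph{Step 1: reduction to sources in $E$.} Subtracting $\cP Gf$ from $f$, we may assume
that $f=e^{i\theta}g$ with $g$ bounded in weighted $L^2l^2_3$. Take $y$ from \eqref{PW}
and put $g_1=(1-\Pi)g+\cV y$, so that $y=G_tg_1$. For $w=G(e^{i\theta}g_1)$ we have
\[
\cP w=e^{i\theta}\big((1-\Pi)g+\cV(G_t-G_\theta)g_1\big)+\mathcal Rw .
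\]
By \eqref{freeze}, it remains to treat $f=e^{i\theta}h$ with $h(t)=\Pi g(t)\in E$.

\emph{Step 2: reduction to slowly modulated sources.} Put
\[
x_1(t)=\int_{-\infty}^t\chi\Big(\frac{t-s}{\ell(s)}\Big)e^{(t-s)L}h(s)\,ds,\qquad
h_1(t)=-\int_{-\infty}^t\chi'\Big(\frac{t-s}{\ell(s)}\Big)e^{(t-s)L}h(s)\,\frac{ds}{\ell(s)} .
\]
Then $\dot x_1-Lx_1=h-h_1$. The group $e^{sL}$ grows at most linearly on $E$. Hence
$\ell^{-2}x_1$ and $\ell^{-1}h_1$ are bounded in weighted $L^2\cap L^\infty$, and
\begin{equation}\label{h1}
|\partial_t^j(e^{-tL_0}h_1)|\lesssim|t|^{-M}\ell^{1-j},\qquad j\ge0 .
\end{equation}
The difference $\cP(e^{i\theta}x_1)-e^{i\theta}(h-h_1)$ is $O(r|x_1|)$ in $l^2_3$, so it
is small. It remains to treat $e^{i\theta}h_1$.

\emph{Step 3: the discrete modes.} For $x=x^0i\phi+x'$ with $x'\in E'$, put
\[
\Phi(t)x=e^{i\theta}\big(ix^0U_J(\zeta_0)+U_J'(\zeta_0)x'\big),\qquad
B(t)x=\big(\omega'(\zeta_0)x'\big)i\phi+X'(\zeta_0)x' .
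\]
By Lemma \ref{lem:formal}(a), $B(t)=e^{\psi L_0/\Omega}B_*(r)e^{-\psi L_0/\Omega}$, where
$B_*$ is a formal series with $B_*(0)=L|_E$. We realize $B_*$ as a smooth function,
independently of $M$ and $J$. Differentiating \eqref{inv} at $y=0$ gives, for
$r\jn\le1$,
\begin{equation}\label{lininv}
F'(v)\Phi x=\Phi(\dot x-Bx)+O\big((r\jn)^J\jn|x|\big).
\end{equation}

We solve $\dot x=Bx+h_1$. For the unknown $e^{-\psi L_0/\Omega}x$, with $r$ as the
independent variable, this is a system of the form treated in Appendix A. Lemma
\ref{lem:ode} gives a solution with $|x|\lesssim|t|^{C_1-M}$, where $C_1$ is independent
of $M$ and $J$.

The function $\tilde x=e^{-tL_0}x$ satisfies
$\partial_t\tilde x=(L-L_0+\tilde B)\tilde x+e^{-tL_0}h_1$, where
$|\partial_t^j\tilde B|\lesssim r^{1+2j}$ by \eqref{slow}. In the norm $|x^0|/\ell+|x'|$,
the matrix $L-L_0+\tilde B$ is $O(1/\ell)$. By \eqref{h1} and induction,
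\begin{equation}\label{xtilde}
|\partial_t^j\tilde x|\lesssim|t|^{C_1-M}\ell^{1-j},\qquad j\ge0 .
\end{equation}

\emph{Step 4: the far field.} We have
\[
\cP(\chi_\ell\Phi x)=\chi_\ell F'(v)\Phi x+[\partial_t-i\eps\Delta,\chi_\ell]\Phi x
-i\big(\cN'(u_a)-\cN'(v)\big)\chi_\ell\Phi x .
\]
By \eqref{lininv}, the first term is $\chi_\ell\Phi h_1$ plus a negligible term if $J$ is
large. The difference $\chi_\ell\Phi h_1-e^{i\theta}h_1$ is $O(r\ell^C|h_1|)$ in $l^2_3$,
so it is small.

The other two terms vanish for $|n|\le\delta\ell$. By Lemma \ref{lem:formal}(b), Lemma
\ref{lem:app} and \eqref{xtilde}, they are sums of packets of order $M-C_1-1$ and
negligible terms. We cancel the packets by Lemma \ref{lem:packet}. Multiplication by
$\cN'(u_a)$ preserves the set of phases and raises the order by $1+\alpha$. So each
repetition gains $\alpha$, and finitely many repetitions leave a negligible error.
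Negligible errors are small, and the lemma follows with $C_0=C_1+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $M>2C_0+1$ large enough for Lemma \ref{lem:inverse}. The function
$u=u_a+\mathcal Qf$ solves \eqref{dnls} if
\[
f=-F(u_a)+i\big(\cN(u_a+\mathcal Qf)-\cN(u_a)-\cN'(u_a)\mathcal Qf\big).
\]
The first term has norm $O(t_0^{-1})$ in $Y_M$. On the unit ball of $Y_M$, the second
term and its Lipschitz constant are $O(t_0^{2C_0+1-M})$. So for large $t_0$ the
contraction principle gives a solution, which extends to all times.

The vector $\zeta_0$ lies in $E'$, which is transversal to $i\phi$, and
$|\zeta_0|\asymp r$. Hence the first bound in \eqref{ua}, used in $l^2_{-3}$, gives
$d(u(t))\gtrsim r$. The second bound gives $d(u(t))\lesssim r$. This is \eqref{rate}.
The data $u(t)$ with $t\to-\infty$ are arbitrarily close to the orbit of $\phi$, and all
of them evolve to the same positive distance from it. Thus the soliton is orbitally
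unstable.
\end{proof}

\section{Case study for the twisted two-site soliton}

Let $S=\{-1,0\}$ with opposite signs, so that $\Omega=2\sqrt{p\eps}\,(1+O(\eps))$. When
there is no resonance, the soliton is surrounded by two-frequency breathers of the kind
studied in \cite{JA}. We show that this family attracts nearby solutions. Maeda
\cite{M17} proved such a result for small solutions with a potential.

\begin{theorem}\label{thm:stable}
Let $p\ge3$ and $\eps\in(0,\eps_0)$, and suppose that no multiple of $\Omega$ lies in
$[1,1+4\eps]$. Then the twisted soliton lies on a four-dimensional invariant manifold
$\Sigma\subset l^2$ of solutions with at most two frequencies. If $d(u(0))$ is small
enough, then
\[
\sup_{t\ge0}d(u(t))\le C\,d(u(0)),\qquad
\mathrm{dist}_{l^\infty}(u(t),\Sigma)\to0\quad\text{as }t\to+\infty .
\]
\end{theorem}

\begin{proof}
\emph{The manifold.} Look for solutions $e^{i(1+\kappa)t}\sum_{j\in\Z}u^{(j)}e^{-ij\varpi t}$
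with real $u^{(j)}$ and $\sum\langle j\rangle\|u^{(j)}\|_{l^2_6}<\infty$. At the soliton
and $\varpi=\Omega$, the linearized equation splits into $L_+$ for $j=0$ and
$\cL-j\Omega$ for the pairs $(u^{(j)},u^{(-j)})$, $j\ge1$. By Lemma \ref{lem:res}(a) and
the hypothesis, all blocks except $j=1$ are invertible, with inverses
$O(1/\langle j\rangle)$.

Since $\Omega$ is a simple eigenvalue, Lyapunov--Schmidt reduction with $\varpi$ as
parameter gives a family analytic in $\kappa$ and in the amplitude $r$ of the first
harmonic. The coefficient of $r^l$ contains only harmonics with $|j|\le l$, by induction.
It contains only those with $j\equiv l$ modulo $2$, by uniqueness under a shift of half a
period. So the sum is a real analytic function $U(\kappa,z)$ of $\kappa$ and
$z=re^{-i\varpi t}$, with values in $l^2_6$. Put $\Sigma=\{e^{i\theta}U(\kappa,z)\}$. Its
tangent space at $\phi$ is $E$, and the flow on it preserves $\kappa$ and $|z|$.

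\emph{Modulation.} Let $\mathcal X(u)=i\eps\Delta u+i\cN(u)$, and let
$[f,g]=\Im\langle f,g\rangle$ be the symplectic form. The kernel of $\Pi$ is the
symplectic complement of $E$. Near the orbit we can therefore write $u=u_*+\eta$, where
$u_*=e^{i\theta}U(\kappa,z)$ and $[\eta,Y(u_*)]=0$ for all vector fields $Y$ tangent to
$\Sigma$. Suppose that $|\kappa|+|z|+\|\eta\|_{l^2}\le\delta$ on $[0,t_1]$. With
$\mathsf e=\dot u_*-\mathcal X(u_*)$, which is tangent to $\Sigma$, we have
\[
\dot\eta=\mathcal X'(u_*)\eta+\mathsf n-\mathsf e,\qquad
\mathsf n=i\cN(\eta)+O(|u_*||\eta|^2).
\]
Differentiate $[\eta,Y(u_*)]=0$. The terms containing $\mathcal X$ combine into the
pairing of $\eta$ with the commutator of the fields $\mathcal X$ and $Y$. This commutator
is tangent to $\Sigma$, so the pairing vanishes. What remains is
$[\mathsf e,Y]-[\eta,Y'\mathsf e]=[\mathsf n,Y]$. Hence
\begin{equation}\label{mod}
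|\dot\kappa|+\big|\partial_t|z|\big|+|\dot\theta-1-\kappa|
\lesssim\|\mathsf e\|_{l^2_6}\lesssim\|\eta\|^2_{l^2_{-3}} .
\end{equation}

\emph{The radiation.} Put $y=e^{-i\theta}\eta$. Then
\[
\dot\eta+iH\eta=e^{i\theta}\cV y+i\cN(\eta)+f_2,\qquad
\|f_2\|_{l^2_3}+\|\Pi y\|_{l^2}\lesssim\delta\|y\|_{l^2_{-3}} .
\]
Write $y=y_1+y_2$ with $y_2=G_t\cV y$, the integral starting at time $0$. Let
$D=\|\eta(0)\|_{l^2}+\|\cN(\eta)\|_{L^1l^2}$. In the norm of $L^2l^2_{-3}$, estimates
\eqref{smooth} and \eqref{freeze} give $\|y_1\|\lesssim D+\delta^{1/2}\|y\|$. Since
$\dot y_2-Ly_2=\cV y_1$, estimate \eqref{PW} gives $\|(1-\Pi)y_2\|\lesssim\|y_1\|$.
Together with the bound on $\Pi y$, this yields $\|y\|\lesssim D$ for small $\delta$.

Let $\mathcal S$ be the norm of $\eta$ on the left of \eqref{smooth}. We have shown that
$\mathcal S\lesssim D$. Since $p\ge3$,
\[
\|\cN(\eta)\|_{L^1l^2}\le\|\eta\|_{L^6l^\infty}^6\|\eta\|_{L^\infty l^2}^{2p-5},
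\qquad\text{so}\qquad\mathcal S\lesssim d(u(0))+\mathcal S^{2p+1}.
\]
By \eqref{mod}, $|\kappa|+|z|\lesssim d(u(0))+\mathcal S^2$. A continuity argument now
gives $\mathcal S+|\kappa|+|z|\lesssim d(u(0))$ for all $t_1$, which is the stability
estimate. Finally, $\|\eta(t)\|_{l^\infty}$ is Lipschitz continuous and belongs to
$L^6(0,\infty)$, so it tends to zero.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:stable} together determine the stability of this
soliton.

\begin{corollary}
Let $p\ge3$. For all small $\eps$ outside a countable set, the twisted soliton is
orbitally stable if and only if no multiple of $\Omega$ lies in $(1,1+4\eps)$. It is
spectrally stable for all small $\eps$, but its orbital stability changes infinitely many
times as $\eps\to0$.
\end{corollary}

\appendix
\section{A linear system with an irregular singular point}

We use the Hukuhara--Turrittin theorem \cite{Tur}, \cite[Section 19]{Was}, in the
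following form. A linear system $x'=C(r)x$ with formal Laurent series coefficients can be
transformed, by an invertible matrix of formal Laurent series in some $r^{1/d}$, into
$x'=(Q(r)+C_*/r)x$. Here $C_*$ is constant, and $Q$ is diagonal with entries that are
finite combinations of the powers $r^{-1-j/d}$, $j\ge1$.

\begin{lemma}\label{lem:ode}
Let the function $\beta$ and the matrix $B$ be smooth near $r=0$. Suppose that $\beta>0$
for $r>0$ and that $\beta$ vanishes to finite order at $0$. There is $C_2\geq0$ such that,
for all large $\mu$ and all small $r_0$ depending on $\mu$, the system $\beta x'=Bx+h$ on
$(0,r_0]$ has a linear solution operator with
\[
\sup r^{C_2-\mu}|x|\le C\sup r^{-\mu}|h| ,
\]
where $C$ does not depend on $r_0$.
\end{lemma}

\begin{proof}
Apply the theorem to the Laurent series of $B/\beta$, and truncate the transformation at a
high order. The truncated matrix and its inverse are bounded by a fixed power of $1/r$.
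The system becomes $x'=(Q+O(1/r))x+\tilde h$. It therefore suffices to obtain
$|x|\lesssim r^\mu$ from $|\tilde h|\le r^{\mu-1}$.

For each entry $Q_j$, either $\Re Q_j\le0$ near $0$, or $r\Re Q_j\to+\infty$. In the first
case, solve $x_j'=Q_jx_j+\tilde h_j$ by integrating from $0$. In the second case, take
$r_0$ so small that $r\Re Q_j\ge2\mu$ on $(0,r_0]$, and integrate from $r_0$. In both cases
$|x_j|\le r^\mu/\mu$. For large $\mu$, the term $O(1/r)x$ is then absorbed by a Neumann
series. For a real system we take the real part of the solution.
\end{proof}

\end{document}
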